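# Study of the N(1440) radial structure via a relation between the γ\*p → N(1440) helicity amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the helicity amplitudes of a radial excitation of the proton from the measured elastic form factors, for an arbitrary light-front wave function. A common quark form factor, pentaquark components and a spin-independent $N\sigma$ component all drop out of one combination of $A_{1/2}$ and $S_{1/2}$. The two amplitudes are therefore related at every $Q^2$ through a single constant. With that constant taken from standard wave functions, the relation describes proton data from the photon point to 4.2 GeV², including the sign change of $A_{1/2}$, with $\chi^2=17$–$21$ for 12 points. Under the stated assumptions, the radial probability of the $N(1440)$ is at least $0.73\pm0.11$ for every log-concave proton wave function, or $0.50\pm0.14$ with a cautious treatment of the errors. The neutron photocoupling comes out too large by about a factor of two.

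## I. Introduction

The helicity amplitudes of the Roper resonance $N(1440)$ have been extracted from the photon point to beyond $Q^2=4$ GeV² [1–3]. Light-front, covariant spectator, Dyson–Schwinger and holographic calculations treat the resonance as a radial excitation [4–7]. They describe both amplitudes only above about 1.5 GeV² (see the review [8]). The holographic formula of Ref. [7], for example, follows the Pauli form factor down to 0.2 GeV² but overestimates the Dirac form factor. The region below 1 GeV² is improved by adding meson–baryon terms of adjusted strength [9]. The radial interpretation itself remains disputed [10,11].

Kaewsnod *et al.* [12] concluded from a model with nearly massless pointlike quarks that the $N(1440)$ is mainly the first $q^3$ radial excitation. They fitted both amplitudes well only when the resonance wave function was left free and was allowed a squared overlap of 0.03 with the proton. They suggested $D$-wave, molecular or pentaquark admixtures as its origin.

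Here we remove the fitted wave function and keep the two states orthogonal. The starting idea is Tassie's: the transition density of a collective mode is a derivative of the ground-state density [13]. Morsch and Zupranski applied such densities to the Roper resonance [14]. On the light front the idea becomes an exact relativistic identity that includes the spin-flip amplitude. It leads to our main result, Eq. (14), which we have not found in the literature. Unlike the valence-quark results above, this relation also applies at small $Q^2$.

Section II fixes the formalism. The pure radial excitation is treated in Sec. III and the dressed one in Sec. IV. The radial probability is extracted in Sec. V, and Sec. VI summarizes the results.

## II. Formalism of helicity amplitudes and light-front form factors

Let $M$ and $M_R$ be the proton and resonance masses. The conserved transition current is

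$$
J^\mu=\bar u_R\left[\Big(\gamma^\mu-\frac{(\gamma\cdot q)\,q^\mu}{q^2}\Big)F_1^*+\frac{i\sigma^{\mu\nu}q_\nu}{M_R+M}F_2^*\right]u_N . \tag{1}
$$

The helicity amplitudes are [5,7]

$$
A_{1/2}=\mathcal R\,(F_1^*+F_2^*),\qquad
S_{1/2}=\frac{\mathcal R\,|\mathbf k|\,(M_R+M)}{\sqrt2\,Q^2}\,(F_1^*-\tau F_2^*), \tag{2}
$$

where $Q_\pm^2=(M_R\pm M)^2+Q^2$ and

$$
\mathcal R=\sqrt{\frac{\pi\alpha Q_-^2}{MM_RK}},\quad
K=\frac{M_R^2-M^2}{2M_R},\quad
|\mathbf k|=\frac{Q_+Q_-}{2M_R},\quad
\tau=\frac{Q^2}{(M_R+M)^2}.
$$

As in Refs. [4–7,12], the resonance is treated as a normalizable state with real form factors.

Take $q^+=0$ and $\mathbf q=Q\hat{\mathbf x}$. In light-front helicity space, $J^+/2P^+$ is the Dirac form factor times the unit matrix, plus a Pauli term proportional to $i\sigma_y$ [15,16]. It is thus diagonal for baryons polarized along the $y$ axis. For one of the two orientations, the elastic and transition matrix elements are

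$$
\mathcal F=F_1+i\,\frac{QF_2}{2M},\qquad
\mathcal F^{\,\rm tr}=F_1^*+i\,\frac{QF_2^*}{M_R+M}. \tag{3}
$$

All states below have this polarization.

A state is a finite set of Fock components $\psi_n(x_i,\mathbf b_i)$. Here $x_i$ are momentum fractions and $\mathbf b_i$ are transverse positions, with $\sum_i x_i\mathbf b_i=0$. We impose no spin-flavor symmetry and no restriction on orbital angular momentum.

Our **first assumption** is the one-body current [15]

$$
\frac{J^+}{2P^+}=f(Q^2)\,\rho(\mathbf q),\qquad
\rho(\mathbf q)=\sum_i e_i\,e^{i\mathbf q\cdot\mathbf b_i}. \tag{4}
$$

The quark form factor $f$ is any smooth positive function with $f(0)=1$. The pointlike quarks of Ref. [12] have $f=1$. For the proton state $|N\rangle$ we write $\mathcal F=f\mathcal F_0$, with $\mathcal F_0=\langle N|\rho|N\rangle$.

## III. Helicity amplitudes with N(1440) as a pure radial excitation

Consider the unitary scaling

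$$
(U_\lambda\psi_n)(x_i,\mathbf b_i)=e^{(n-1)\lambda}\,\psi_n(x_i,e^\lambda\mathbf b_i),
$$

and let $\Lambda=dU_\lambda/d\lambda$ at $\lambda=0$. We define the radial excitation of the proton by

$$
|B\rangle=\frac{\Lambda|N\rangle}{\sqrt\nu},\qquad \nu=\|\Lambda N\|^2<\infty . \tag{5}
$$

For three massless quarks with free invariant mass $M_0$ and a Gaussian wave function $\psi_N\propto e^{-M_0^2/2\beta^2}$, this gives $\psi_B\propto(M_0^2/\beta^2-2)\psi_N$. That is the usual one-node Roper wave function [4]. Appendix A shows that $B$ is also the exact first radial excitation of a suitable mass operator for a wide class of other shapes.

The transition matrix element follows in two steps. First, $U_\lambda^\dagger\rho(\mathbf q)U_\lambda=\rho(e^{-\lambda}\mathbf q)$. Differentiating its expectation value at $\lambda=0$ gives

$$
\langle\Lambda N|\rho|N\rangle+\langle N|\rho|\Lambda N\rangle=-Q\,\frac{d\mathcal F_0}{dQ}. \tag{6}
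$$

Second, the two terms on the left are equal. To see this, let $\Theta$ be $PT$ followed by a rotation through $\pi$ about the $z$ axis. This antiunitary symmetry preserves $x_i$, $\mathbf b_i$ and the $y$ component of the spin. We may therefore choose the phase of $N$ so that $\Theta N=N$.

On wave functions, $\Theta$ is complex conjugation times a constant helicity matrix. Hence $\Theta\Lambda=\Lambda\Theta$ and $\Theta\rho=\rho^\dagger\Theta$. Using $\langle a|b\rangle=\langle\Theta b|\Theta a\rangle$, we find

$$
\langle\Lambda N|\rho N\rangle=\langle\rho^\dagger N|\Lambda N\rangle=\langle N|\rho|\Lambda N\rangle . \tag{7}
$$

With a dot denoting $d/d\ln Q^2$, Eqs. (6) and (7) give

$$
\langle B|\rho|N\rangle=-\dot{\mathcal F}_0/\sqrt\nu . \tag{8}
$$

This identity holds for every proton wave function. At $Q=0$ it states that $\langle B|N\rangle=0$.

Now decompose the resonance as

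$$
|R\rangle=\sqrt w\,|B\rangle+|X\rangle,\qquad \langle B|X\rangle=0,\qquad c\equiv\sqrt{w/\nu}. \tag{9}
$$

We call $w$ the radial probability. The overall sign of $R$ is a convention, which we match to that of the data. We also define

$$
s=-\frac{d\ln F_1}{d\ln Q^2},\qquad
W=\frac{d\ln(QF_2/F_1)}{d\ln Q^2},\qquad
\mu=\frac{M_R+M}{2M}. \tag{10}
$$

Both $s$ and $W$ are known from elastic scattering.

In this section we take $f=1$ and $\langle X|\rho|N\rangle=0$. The real and imaginary parts of Eq. (8) then give

$$
F_1^*=c\,sF_1,\qquad F_2^*=c\,\mu\,(s-W)F_2 . \tag{11}
$$

The wave function enters only through the number $\nu$, which is independent of its size parameter. Appendix A gives $\nu=2$ for the Gaussian and $\nu=5/4$ for the power law of Ref. [17]. A pure radial state thus has $c=0.707$ or $c=0.894$, respectively.

Table I compares Eq. (11) with the data at large $Q^2$. The elastic input is listed in Appendix B.

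**Table I.** Equation (11) with $c=1/\sqrt2$. Amplitudes are in units of $10^{-3}$ GeV$^{-1/2}$ here and below. The data are averages of the two analyses of Ref. [3]. The errors combine the statistical error, the systematic error and half the difference between the analyses in quadrature.

| $Q^2$ (GeV²) | $A_{1/2}$ theory | $A_{1/2}$ data | $S_{1/2}$ theory | $S_{1/2}$ data |
|---|---|---|---|---|
| 1.72 | 65.1 | 65.5 ± 8.3 | 28.9 | 25.9 ± 5.6 |
| 2.05 | 59.3 | 67.5 ± 6.0 | 23.1 | 18.3 ± 5.9 |
| 2.44 | 52.9 | 53.1 ± 4.6 | 17.9 | 10.6 ± 4.5 |
| 2.91 | 46.3 | 40.0 ± 3.9 | 13.4 | 11.8 ± 3.7 |
| 3.48 | 39.6 | 31.1 ± 3.2 | 9.6 | 9.2 ± 5.9 |
| 4.16 | 33.2 | 21.2 ± 5.2 | 6.7 | 14.2 ± 6.6 |

With nothing adjusted, $\chi^2=22$ for these 12 values. The best value is $c=0.64\pm0.03$, so an undressed pure power-law state would overshoot them.

At small $Q^2$, Eq. (11) fails. Inverting Eq. (2) for the data at 0.3 GeV² (Table II) gives $F_1^*/(sF_1)=0.21\pm0.03$. This is about ten standard deviations below 0.64, although Eq. (11) requires a constant.

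This failure tests one remedy proposed in Ref. [12]. The operator $\rho$ conserves the number of constituents. If the proton is a pure $q^3$ state, every pentaquark or molecular component of the resonance has $\langle X|\rho|N\rangle=0$ and can only rescale $c$. **For a proton made of three pointlike quarks, no such admixture to $B$ describes the data, whatever the proton wave function.**

## IV. Helicity amplitudes with N(1440) as a dressed radial excitation

We now allow any $f$, and we allow $X$ to couple to the photon. Our **second assumption** is that this coupling has the spin structure of the elastic one:

$$
\langle X|J^+/2P^+|N\rangle=h_X(Q^2)\,\mathcal F, \tag{12}
$$

where $h_X$ is an arbitrary real function. Each of the following satisfies Eq. (12), and so does any sum of them.

(a) *Components in Fock sectors that the proton does not occupy.* These have $h_X=0$.

(b) *A spin-independent $N\sigma$ component.* Let the proton be a core times a cloud of neutral spinless mesons, with a real, axially symmetric and helicity-independent cloud wave function. The scaling in Eq. (5) is applied to the core. If $\mathbf d$ is the position of the core, then $\rho=e^{i\mathbf q\cdot\mathbf d}\rho_{\rm core}$. By axial symmetry, the matrix element of $e^{i\mathbf q\cdot\mathbf d}$ between two such cloud states is real. The diagonal element is absorbed into $f$. A component with an unexcited core and a different cloud contributes a real multiple of $\mathcal F$.

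(c) *A non-orthogonal admixture $\epsilon|N\rangle$ with real $\epsilon$.* This has $h_X=\epsilon$.

Since $f\dot{\mathcal F}_0=\dot{\mathcal F}-(\dot f/f)\mathcal F$, Eqs. (8), (9) and (12) give

$$
\mathcal F^{\,\rm tr}=-c\,\dot{\mathcal F}+h\,\mathcal F,\qquad h=h_X+c\,\dot f/f .
$$

The real and imaginary parts are

$$
F_1^*=(cs+h)F_1,\qquad F_2^*=\mu\,(cs+h-cW)F_2 . \tag{13}
$$

All the unknown dressing is contained in the one function $h$. Eliminating it gives the main result:

$$
\boxed{\;\frac{F_1^*}{F_1}-\frac{2M}{M_R+M}\,\frac{F_2^*}{F_2}
=c\,\frac{d}{d\ln Q^2}\ln\frac{QF_2}{F_1}\;} \tag{14}
$$

Conversely, any pair $F_1^*,F_2^*$ obeying Eq. (14) has the form (13), with $h=F_1^*/F_1-cs$. Apart from the orthogonality condition $h(0)=0$, Eq. (14) is therefore the only constraint that does not depend on the dressing.

To express it through helicity amplitudes, put $g=\mu F_2/F_1$. Equation (14) reads $F_2^*=gF_1^*-c\mu F_2W$, which implies

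$$
(1-\tau g)(F_1^*+F_2^*)=(1+g)(F_1^*-\tau F_2^*)-(1+\tau)\,c\mu F_2W .
$$

Using Eq. (2), we obtain

$$
A_{1/2}=u\,S_{1/2}-c\,v, \tag{15}
$$

with

$$
u=\frac{\sqrt2\,Q^2\,(1+g)}{|\mathbf k|\,(M_R+M)(1-\tau g)},\qquad
v=\frac{\mathcal R\,(1+\tau)\,\mu F_2W}{1-\tau g}. \tag{16}
$$

At the photon point $u=0$ and $W=1/2$. The photocoupling is then fixed by the anomalous magnetic moment $\kappa_p$:

$$
A_{1/2}(0)=-\tfrac12\,c\,\mu\,\kappa_p\,\mathcal R(0). \tag{17}
$$

**Table II.** $A_{1/2}$ predicted from the measured $S_{1/2}$ by Eq. (15) with $w=1$. The theoretical error is propagated from $S_{1/2}$ and is the same in both columns. The data are the estimated range of Ref. [1] at $Q^2=0$, the averaged single-pion results of Ref. [2] up to 0.9 GeV², and those of Table I above that.

| $Q^2$ (GeV²) | $S_{1/2}$ data | $A_{1/2}$ data | Gaussian, $c=0.707$ | Power law, $c=0.894$ |
|---|---|---|---|---|
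| 0 | – | −65 ± 15 | −82 | −103 |
| 0.30 | 34.7 ± 3.8 | −19.8 ± 4.8 | −9.7 ± 3.4 | −20.6 |
| 0.40 | 32.5 ± 3.4 | −14.6 ± 5.6 | 1.9 ± 3.7 | −6.9 |
| 0.50 | 33.8 ± 4.0 | 3.0 ± 8.0 | 14.3 ± 5.0 | 6.9 |
| 0.65 | 31.4 ± 4.6 | 12.4 ± 7.5 | 23.5 ± 6.7 | 17.6 |
| 0.90 | 33.4 ± 5.5 | 25.3 ± 8.3 | 41.8 ± 9.7 | 37.3 |
| 1.72 | 25.9 ± 5.6 | 65.5 ± 8.3 | 57 ± 14 | 55 |
| 2.05 | 18.3 ± 5.9 | 67.5 ± 6.0 | 45 ± 17 | 44 |
| 2.44 | 10.6 ± 4.5 | 53.1 ± 4.6 | 29 ± 14 | 28 |
| 2.91 | 11.8 ± 3.7 | 40.0 ± 3.9 | 41 ± 13 | 40 |
| 3.48 | 9.2 ± 5.9 | 31.1 ± 3.2 | 38 ± 24 | 38 |
| 4.16 | 14.2 ± 6.6 | 21.2 ± 5.2 | 67 ± 30 | 68 |

Treating the errors as independent, we find $\chi^2=21$ for the Gaussian and $\chi^2=17$ for the power law, with 12 points and no adjusted parameter. The largest deviation is about 2.5 standard deviations in each case. Both reproduce the negative photocoupling and the rapid rise through zero. The test is sharpest below 1 GeV², where valence-quark calculations fail.

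A resonance made only of the components (a)–(c) has $c=0$. This gives $\chi^2\approx190$ and is excluded.

Equation (13) also suggests why the non-orthogonal fit of Ref. [12] succeeds. For $c=1/\sqrt2$, the five points from 0.3 to 0.9 GeV² require

$$
h=-0.23,\ -0.28,\ -0.28,\ -0.31,\ -0.29 .
$$

These values are nearly constant, and a constant $h$ is exactly what case (c) supplies. A true admixture of the proton is not allowed, however. It would give $F_1^*(0)=\epsilon$ and hence a $1/Q^2$ pole in $S_{1/2}$. A quark form factor or an $N\sigma$ component can play the same role with $h(0)=0$.

## V. Extraction of the radial probability of N(1440)

Each row of Table II measures $c=(uS_{1/2}-A_{1/2})/v$. The first six rows give

$$
0.56(13),\quad 0.88(10),\quad 1.06(14),\quad 0.99(24),\quad 1.06(32),\quad 1.4(5).
$$

The other rows carry almost no weight. The weighted mean of all twelve is

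$$
c=0.85\pm0.06,\qquad \chi^2=16\ \text{for 11 degrees of freedom}. \tag{18}
$$

Since $w=\nu c^2$, a lower bound on $\nu$ gives a lower bound on $w$. Suppose that the spin-summed momentum density of the proton is log-concave along rays in transverse momentum, as it is for Gaussian and exponential wave functions. Appendix A proves that then $\nu\ge(\bar n-1)/2$, where $\bar n\geq3$ is the mean number of constituents. Therefore

$$
w\ \ge\ c^2=0.73\pm0.11 . \tag{19}
$$

The model errors of the data are correlated, so the error in Eq. (18) is probably too small. As a cautious alternative, we keep only the photon point and the point at 0.3 GeV², and add the errors of $A_{1/2}$ and $uS_{1/2}$ linearly. Table III lists both results, together with the large-$Q^2$ value of Sec. III.

**Table III.** The radial probability $w=\nu c^2$.

| Determination | $c$ | Any log-concave | Power law | Gaussian |
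|---|---|---|---|---|
| Eq. (15), all points | 0.85(6) | ≥ 0.73(11) | 0.91(14) | 1.46(22) |
| Eq. (15), cautious | 0.71(10) | ≥ 0.50(14) | 0.63(17) | 1.00(27) |
| Eq. (11), $Q^2\ge1.72$ GeV² | 0.64(3) | ≥ 0.41(3) | 0.51(4) | 0.82(7) |

The Gaussian entry in the first row exceeds unity by two standard deviations, which mildly favors a smaller $\nu$. The value of $c$ in the last row is three standard deviations below that in the first. It assumes $h=0$, and it underestimates $c$ if $h$ stays negative at large $Q^2$.

These numbers have three limitations.

First, Eqs. (4) and (12) are assumptions. They omit quark anomalous moments, a general charged-pion cloud and general $D$-wave or mixed-symmetry admixtures. We have not calculated $h$, so below 1 GeV² we predict one amplitude from the other, not both.

Second, the neutron shows that the assumptions are not exact. If $h$ is isoscalar, as in cases (a)–(c), Eq. (17) also holds with $\kappa_n$.

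- The predicted ratio of photocouplings is $\kappa_n/\kappa_p=-1.07$, against $-0.69\pm0.22$ from Ref. [1].
- The Gaussian prediction is $A^n_{1/2}(0)=87$, against $45\pm10$.

Taken alone, the neutron value would give $c=0.37\pm0.08$, and $w\approx0.3$ for the Gaussian. A flavor-dependent magnetic term is missing, and the errors in Table III do not include its effect on the proton.

Third, we use real Breit–Wigner amplitudes, as Refs. [4–7,12] do. Hanhart *et al.* stress that only the complex pole residues are unambiguous, and that the errors of Ref. [2] may be underestimated [11]. The elimination of $h$ remains valid for complex $c$ and $h$. If Eq. (13) holds at the pole, the left side of Eq. (14) divided by $W$ must have a constant modulus and a constant phase. We have not carried out this test.

## VI. Summary

We have shown that the Dirac and Pauli transition form factors of the radial state (5) follow by differentiating the elastic ones, for any light-front wave function. For a proton of three pointlike quarks this fails at small $Q^2$, and pentaquark or molecular admixtures cannot repair it.

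A common quark form factor and a spin-independent $N\sigma$ component modify both form factors through one function, which cancels in Eq. (14). The resulting relation between $A_{1/2}$ and $S_{1/2}$ respects current conservation and orthogonality. It describes the proton data from $Q^2=0$ to 4.2 GeV² with no fitted wave function.

The relation also turns the statement that the $N(1440)$ is mainly a radial excitation into the bound (19). That bound is conditional on Eqs. (4) and (12). The neutron photocoupling and the extension to pole residues remain open.

## Appendix A: Norm and node of the radial state

In a sector with $n$ constituents there are $d=2(n-1)$ independent transverse momentum components. At fixed $x_i$, let $r=(\sum_i\mathbf k_i^2/x_i)^{1/2}$ be the radial coordinate. It equals $M_0$ for massless quarks. In momentum space,

$$
\Lambda=-(r\partial_r+d/2).
$$

**Lower bound.** Along a ray, write the spin-flavor sum as $|\psi|^2=e^{-V(r)}$ with $V$ smooth, and put $\varrho=r^{d-1}e^{-V}$. Since ${\rm Re}\,\psi^\dagger\Lambda\psi=\tfrac12(rV'-d)|\psi|^2$, the Cauchy–Schwarz inequality gives

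$$
|\Lambda\psi|^2\ge\tfrac14(rV'-d)^2|\psi|^2 . \tag{A1}
$$

The identity $(r\varrho)'=(d-rV')\varrho$ implies $\int rV'\varrho\,dr=d\int\varrho\,dr$. Using it again and integrating by parts,

$$
\int(d-rV')^2\varrho\,dr=\int r\,(rV')'\varrho\,dr=\int(d+r^2V'')\varrho\,dr . \tag{A2}
$$

Log-concavity means $V''\ge0$. A normalizable log-concave density decays at least exponentially, so the boundary terms vanish. Integrating over rays and momentum fractions, and summing over sectors, gives

$$
\nu\ge\langle d\rangle/4=(\bar n-1)/2 .
$$

The bound is sharp: three quarks with $\psi\propto e^{-r/\beta}$ have $\nu=1$.

**Standard shapes.** Let $n=3$ and $\psi=\phi(r)\chi$, where $\chi$ is any function of the momentum fractions, angles, helicities and flavors. The Melosh rotations of massless quarks do not depend on $r$ and are included in $\chi$. Put $t=r^2/\beta^2$.

- For $\phi=e^{-t/2}$, we have $\Lambda\psi=(t-2)\psi$. The variable $t$ has the density $te^{-t}$, with mean 2 and variance 2. Hence $\nu=2$.
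- For $\phi=(1+t)^{-p}$, we have $\Lambda\psi=(2pz-2)\psi$ with $z=t/(1+t)$. The variable $z$ has a beta distribution with parameters $(2,2p-2)$. Hence $\nu=4(p-1)/(2p+1)$, which is $5/4$ for the value $p=3.5$ of Ref. [17].

If the Gaussian is instead defined in the six rest-frame momentum components, $\phi$ acquires a factor $r$ and $\nu=3$. Then $c\le0.58$, which Eq. (18) disfavors.

**First radial excitation.** For $\psi=\phi(r)\chi$ we have $\Lambda\psi=\tfrac12y\psi$, with $y=rV'-4$. Suppose $y'>0$, as holds for all the shapes above. Since $y$ has zero mean, it has exactly one zero.

On states $\xi(r)\psi$, define a squared-mass operator by

$$
\hat M^2\xi=M^2\xi-\frac{M_R^2-M^2}{\varrho}\left(\frac{r\varrho}{y'}\,\xi'\right)', \tag{A3}
$$

with vanishing flux at both ends. The function $\xi=1$ has eigenvalue $M^2$. Because $(r\varrho)'=-y\varrho$, the function $\xi=y$ has eigenvalue $M_R^2$. By Sturm's oscillation theorem, these are the ground state and the first excited state.

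For massless quarks, scaling the $\mathbf k_i$ at fixed $x_i$ scales all rest-frame momenta uniformly. The state $B$ then has the spin and parity of the proton.

## Appendix B: Elastic form factors and coefficients

We use $M=0.938$ GeV, $M_R=1.44$ GeV and Kelly's parametrization [18]. With $\eta=Q^2/4M^2$,

$$
G_E=\frac{1-0.24\eta}{1+10.98\eta+12.82\eta^2+21.97\eta^3},\qquad
G_M=\frac{2.793\,(1+0.12\eta)}{1+10.97\eta+18.86\eta^2+6.55\eta^3}.
$$

Then $F_1=(G_E+\eta G_M)/(1+\eta)$ and $F_2=(G_M-G_E)/(1+\eta)$. The uncertainty of the elastic form factors is neglected. Table IV follows by direct substitution in Eqs. (10) and (16), and all fitted values of $c$ in the text are weighted means.

**Table IV.** Elastic input, with $v$ in units of $10^{-3}$ GeV$^{-1/2}$.

| $Q^2$ (GeV²) | $F_1$ | $F_2$ | $s$ | $W$ | $u$ | $v$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 1.793 | 0 | 0.500 | 0 | 115.4 |
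| 0.30 | 0.549 | 0.810 | 0.472 | 0.322 | 0.904 | 58.1 |
| 0.40 | 0.473 | 0.660 | 0.566 | 0.283 | 1.091 | 47.4 |
| 0.50 | 0.413 | 0.547 | 0.647 | 0.255 | 1.253 | 39.6 |
| 0.65 | 0.344 | 0.426 | 0.752 | 0.225 | 1.463 | 31.7 |
| 0.90 | 0.263 | 0.296 | 0.898 | 0.197 | 1.762 | 24.1 |
| 1.72 | 0.1329 | 0.1213 | 1.210 | 0.149 | 2.572 | 13.1 |
| 2.05 | 0.1067 | 0.0914 | 1.290 | 0.123 | 2.868 | 9.8 |
| 2.44 | 0.0847 | 0.0677 | 1.366 | 0.087 | 3.204 | 6.3 |
| 2.91 | 0.0661 | 0.0490 | 1.438 | 0.040 | 3.592 | 2.6 |
| 3.48 | 0.0508 | 0.0345 | 1.507 | −0.016 | 4.036 | −0.9 |
| 4.16 | 0.0386 | 0.0238 | 1.575 | −0.076 | 4.527 | −4.0 |
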